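\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bd}{\bm\cdot}
\newcommand{\w}{\mathsf w}

\begin{document}

\title[An elementary bound on $\mathsf E(G)$ for groups of odd order]{An elementary proof of the upper bound on $\mathsf E(G)$ for groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite group $G$, let $\mathsf E(G)$ be the least length that forces a sequence over $G$ to have $|G|$ terms whose product, in some order, is $1$. In 2021, Gao, Li and Qu showed that $\mathsf E(G)\leq \frac{3|G|-3}{2}$ when $G$ is non-cyclic of odd order greater than $9$. We give a short, self-contained proof that treats all these groups at once. It uses no addition theorem, no earlier bound on $\mathsf E(G)$, and not even the solvability of $G$. The same argument gives $\mathsf E(G)\leq \lceil 4|G|/3\rceil+2$.
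\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 11P70}

\keywords{Erd\H{o}s-Ginzburg-Ziv theorem, Product-one sequence, Group of odd order, Gao constant}

\maketitle

\section{Introduction and main results}

Let $G$ be a finite group with identity $1$. A finite sequence over $G$ is called {\sl product-one} if its terms can be multiplied in some order to give $1$. The invariant $\mathsf E(G)$ is the least $\ell$ for which all sequences of length $\ell$ over $G$ have a product-one subsequence with exactly $|G|$ terms.

The study of this invariant began in 1961, when Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} obtained the bound $2|G|-1$ for cyclic groups. In 1976, Olson \cite{O} extended it to all finite groups. For non-cyclic solvable groups the bound was lowered to $2|G|-2$ by Yuster and Peterson \cite{YP} in 1984, to $\frac{11|G|}{6}-1$ by Gao \cite{G2} in 1996, and to $\frac{7|G|}{4}-1$ by Gao and Li \cite{GL} in 2010. The last paper also contains the following conjecture.

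\begin{conjecture}\label{conj}
The inequality $\mathsf E(G)\leq \frac{3|G|}{2}$ holds whenever the finite group $G$ is not cyclic.
\end{conjecture}

In 2021, Gao, Li and Qu \cite{GLQ} settled the case of odd order, with the bound $\frac{3|G|-3}{2}$ for $|G|>9$. They reduce the problem to one family of metacyclic groups by means of the Feit-Thompson theorem \cite{FT} and of results on three special classes of groups \cite{H,HZ,QL}. That family is then handled with the DeVos-Goddyn-Mohar theorem \cite{DGM}, and a group of order $63$ needs a separate argument. In 2026, Zhao and Wang \cite{ZW} used this result to cover all orders not divisible by $4$. Later that year, Qu \cite{Q} proved Conjecture~\ref{conj} in the sharp form $\mathsf E(G)\leq |G|+|G|/p+p-2$, where $p$ is the least prime dividing $|G|$. That proof also goes through the structure of a minimal counterexample, and it draws on \cite{DGM,FT,H,HZ} among other results.

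The purpose of this paper is to prove the theorem of Gao, Li and Qu from first principles, in the following form.

\begin{theorem}\label{main}
If $G$ is a non-cyclic group whose order is odd and greater than $9$, then
$$\mathsf E(G)\leq \Big\lceil \frac{4|G|}{3}\Big\rceil+2\leq \frac{3|G|-3}{2}.$$
\end{theorem}

\begin{remark}\label{small}
Groups of order $11$, $13$, $15$, $17$ or $19$ are cyclic, so $n=|G|\geq 21$. The second inequality reads $\lceil n/3\rceil+2\leq (n-3)/2$. It is an equality for $n=21,23$, and it follows from $\lceil n/3\rceil\leq (n+2)/3$ for $n\geq 25$. The first inequality is also a consequence of \cite{Q}, so what is new here is the proof.
\end{remark}

We keep the group fixed and shorten the sequence. Deleting a suitable pair of terms removes at least three elements from a set of products, apart from a small loss at the start. This accounts for the surplus $|G|/3$ in the bound.

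Several ingredients have classical sources. The quantity $|Xg\setminus X|$ was used to measure growth by Erd\H{o}s and Heilbronn \cite{EH}. Lemma~\ref{linear} is a variant of Olson's principle \cite{O} that product sets grow unless the terms gather in a coset. The idea that they grow faster in a non-cyclic group is due to Olson and White \cite{OW}, and a most frequent term is central to Gao's work on abelian groups \cite{G1}. No result from these papers is assumed.

\section{Notation and Preliminaries}

Our notation for sequences agrees with \cite{GLQ}. We write $[i,j]$ for the set of integers from $i$ to $j$. Sequences are unordered and may have repeated terms. The length of $T$ is $|T|$, concatenation is written $T\bd U$, and $g^{[k]}$ consists of $k$ copies of $g$. If $U$ is a subsequence of $T$, we write $U\mid T$, and $T\bd U^{[-1]}$ is what remains when $U$ is deleted. The terms of $T$ lying in a set $C\subseteq G$ form the subsequence $T_C$, and $C$ {\sl misses} the other terms. Terms are always counted with multiplicity.

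Let $\pi(T)$ be the set of products of all terms of $T$ in all possible orders, the empty product being $1$. Let $\Pi_m(T)$ be the union of the sets $\pi(U)$ with $U\mid T$ and $|U|=m$. For $m\geq1$, placing one more term first or last in a product gives
\begin{equation}\label{delete}
\Pi_{m-1}(T\bd U^{[-1]})\subseteq b^{-1}\Pi_m(T)\cap \Pi_m(T)b^{-1}\quad\text{for every term $b$ of $U\mid T$.}
\end{equation}

Let $\w(T)$ be the least number of terms of $T$ missed by a one-element set. Thus $|T|-\w(T)$ is the multiplicity of a most frequent term $a$. Deleting a term lowers $\w(T)$ by $0$ or $1$. An element other than $a$ accounts for at most half of the terms, so
\begin{equation}\label{frequent}
\w(T\bd a^{[-1]})\geq r\quad\text{if } \w(T)\geq r \text{ and } |T|\geq 2r+2.
\end{equation}

A {\sl normal coset} is a set $C=zK=Kz$, where $z\in G$ and $K$ is a subgroup, not necessarily normal in $G$. It is {\sl proper} if $C\neq G$. Any product of $m$ elements of $C$ lies in $z^mK$.

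The following lemma says that a set which is almost invariant on both sides is almost empty or almost all of $G$.

\begin{lemma}\label{invariant}
Let $G$ be a non-cyclic group of odd order, $X\subseteq G$ and $t\in\{1,2\}$. Put
$$B=\{g\in G: |Xg\setminus X|\leq t\}\quad\text{and}\quad A=\{g\in B: |gX\setminus X|\leq t\}.$$
If $A$ generates $G$ and $B$ is not the union of two subgroups of order $3$, then $|X|\leq t^2$ or $|G\setminus X|\leq t^2$.
\end{lemma}

\begin{proof}
The sets $A$ and $B$ contain $1$, are closed under inverses, and do not change if $X$ is replaced by its complement. We say that a set $Z$ {\sl splits} a set $Q$ if $Q$ meets both $Z$ and $G\setminus Z$. A left coset of $\langle h\rangle$ split by $X$ contains an element of $Xh\setminus X$. Hence
\begin{equation}\label{split}
X \text{ splits at most $t$ left cosets of } \langle h\rangle \text{ for each } h\in B.
\end{equation}

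Let $K$ be generated by an element of largest order in $B$, so that $3\leq |K|<|G|$. Call a left coset $Q$ of $K$ {\sl sparse} if $g^iQ\cap X=\emptyset$ for some $g\in A$ and $i\geq 0$, and {\sl dense} if $g^iQ\subseteq X$ for some $g\in A$ and $i\geq0$. We have
$$|X\cap Q|\leq |X\cap gQ|+|(gX\setminus X)\cap gQ|.$$
Applying this along $Q,gQ,g^2Q,\ldots$ until the first coset disjoint from $X$, we see that a sparse coset has at most $t$ elements in $X$. Likewise, a dense coset has at most $t$ elements outside $X$.

\medskip
\noindent{\bf Case 1.} No coset is both sparse and dense.

If $g\in A$ and $gQ\neq Q$, then the orbit of $Q$ under $\langle g\rangle$ has at least three members, as $|G|$ is odd. By \eqref{split}, one of them is not split by $X$. So $Q$ and $gQ$ are both sparse or both dense. Since $A$ generates $G$ and $K\neq G$, either all cosets are sparse or all are dense. Passing to the complement if necessary, assume the former. Then $X$ contains no whole coset, so it meets at most $t$ cosets, each in at most $t$ elements. Thus $|X|\leq t^2$.

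\medskip
\noindent{\bf Case 2.} Some coset $Q$ is both sparse and dense.

We show that this cannot happen. Here $|K|\leq 2t\leq4$, so $|K|=3$ and $B$ is a union of subgroups of order $3$. By the hypotheses there are at least three of them. Also, $A$ now contains all powers of its elements, so there are $f,g\in A$ with $Q\subseteq fX\setminus gX$. The sets $D=fX\setminus gX$ and $D'=gX\setminus fX$ satisfy
$$3\leq |D|=|D'|\leq |fX\setminus X|+|X\setminus gX|\leq 4.$$

Let $L\subseteq B$ be a subgroup of order $3$ other than $K$. Three left cosets of $L$ meet $Q$, and $D$ splits each of them because $|D|\leq 4$. A coset split by $D$ or $D'$ is split by $fX$ or $gX$, and a coset split by both $D$ and $D'$ is split by both $fX$ and $gX$. By \eqref{split}, each of $fX$ and $gX$ splits at most two left cosets of $L$. Hence $D'$ splits at most one, and therefore $D'$ contains a whole left coset of $L$. Two different choices of $L$ now give $|D'|\geq 5$, a contradiction.
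\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $G$ is a non-cyclic group of odd order $n\geq 21$, and $s=\lceil n/3\rceil+2$. By Remark~\ref{small}, $9\leq s\leq (n-3)/2$. We suppose that there is a sequence $S$ over $G$ with
$$|S|=n+s\quad\text{and}\quad 1\notin\Pi_n(S),$$
and we derive a contradiction.

For an integer $r\geq0$, call a subsequence $R\mid S$ {\sl $r$-wide} if
$$\w(R)\geq r\quad\text{and}\quad |R|\geq 2r+s-3.$$
Note that \eqref{frequent} applies to every $r$-wide sequence. No element occurs $n$ times in $S$, and $|S|\geq 3s+3$, so $S$ is $(s+1)$-wide.

\begin{lemma}\label{linear}
Let $r\in[0,n-1]$ and let $R$ be $r$-wide.
\begin{itemize}
\item[(i)] $|\Pi_m(R)|\geq r+1$ for every $m\in[r,|R|-r]$.
\item[(ii)] No proper normal coset $C$ with $1<|C|\leq r+1$ contains all terms of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts by induction on $r$. They are trivial for $r=0$, so let $r\geq 1$.

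(i) Suppose that $X=\Pi_m(R)$ has at most $r$ elements. Let $a$ be a most frequent term of $R$, and let $b$ be any term of $R\bd a^{[-1]}$. By \eqref{frequent}, $R'=R\bd(a\bd b)^{[-1]}$ is $(r-1)$-wide, so $|\Pi_{m-1}(R')|\geq r\geq |X|$. Now \eqref{delete} forces
$$a^{-1}X=Xa^{-1}=Xb^{-1}.$$
Hence $a$ normalizes the subgroup $K=\{g\in G:Xg=X\}$, and all terms of $R$ lie in $aK$. We have $|K|\leq |X|\leq r<n$, and $|K|>1$ because $\w(R)\geq 1$. This contradicts (ii) for $r-1$.

(ii) Suppose that $C=zK$ is such a coset, and put $k=|K|$ and $q=n/k$. Since $k,q\geq 3$, we have $q\leq s-2$ and $k+q\leq n/3+3\leq s+1$. As $R$ is $(k-1)$-wide, (i) gives
\begin{equation}\label{fill}
\Pi_m(R)=z^mK\quad\text{for every } m\in[k-1,|R|-k+1].
\end{equation}
Let $W\mid S\bd R^{[-1]}$ be a longest subsequence, possibly empty, such that $|W|\leq n-k+1$ and $\pi(W)$ meets $z^{|W|}K$. Put $m=n-|W|\geq k-1$. If $m\leq |R|-k+1$, then \eqref{fill} and $z^n=1$ give $1\in\pi(W)\Pi_m(R)\subseteq\Pi_n(S)$. Therefore
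$$m\geq |R|-k+2\geq k+s-3\geq k-1+q.$$
So $|W|+q\leq n-k+1$, and $S\bd(R\bd W)^{[-1]}$ has $s+m-|R|\geq s-k+2\geq q$ terms. Let $g_1,\ldots,g_q$ be $q$ of them. Two of the $q+1$ cosets $g_1\cdots g_iz^{-i}K$ with $i\in[0,q]$ coincide, say those with indices $i<j$. Then $g_{i+1}\cdots g_j\in z^{j-i}K$, and $W\bd g_{i+1}\bd\ldots\bd g_j$ contradicts the choice of $W$.
\end{proof}

With these two lemmas we can complete the argument.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}

For $x\in[1,n]$, put
$$\rho(x)=\begin{cases}\lceil (x+4)/3\rceil & \text{if } x\leq n-5,\\ \lceil (x+5)/3\rceil & \text{if } x>n-5.\end{cases}$$
This function is non-decreasing, and $(x+4)/3\leq\rho(x)\leq (x+3)/2$. Let $R\mid S$, $m\in[0,|R|]$ and $x=|\Pi_m(R)|$. We call $(R,m)$ {\sl admissible} if
\begin{itemize}
\item[(a)] $x\leq\min\{n-3,\ m-1,\ |R|-s\}$;
\item[(b)] $|R|-m\geq\rho(x)$ and $\w(R)\geq\rho(x)$;
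\item[(c)] every proper normal coset misses at least two terms of $R$.
\end{itemize}
We show that an admissible $(R,m)$ exists, but that there is none with $|R|$ minimal.

\medskip
\noindent{\bf Step 1.} An admissible $(R,m)$ exists.

A proper normal coset has at most $n/3\leq s-2$ elements. By Lemma~\ref{linear}~(ii), and trivially for a one-element coset,
\begin{equation}\label{span}
\text{no proper normal coset contains all terms of an $(s-2)$-wide sequence.}
\end{equation}
Let $a$ be a most frequent term of $S$. It occurs at least twice, as $|S|>n$. If some term $b$ does not commute with $a$, put $U=a\bd a\bd b$; then $a^2,ab,ba$ are distinct. Otherwise take any term $b\neq a$. The normal coset $a\langle a^{-1}b\rangle$ is proper because $G$ is not cyclic, so it misses a term $c$ by \eqref{span}. Put $U=a\bd b\bd c$; then $ab,ac,bc$ are distinct. In both cases $|\Pi_2(U)|\geq 3$.

Take $R=S\bd U^{[-1]}$ and $m=n-2$. Since $1\notin\Pi_m(R)\Pi_2(U)$, we have $x\leq n-3$, which gives (a). Next, $|R|-m=s-1\geq\rho(n-3)$, and $\w(R)\geq s-1$ by \eqref{frequent}. This gives (b). Finally, deleting any one term of $R$ leaves an $(s-2)$-wide sequence, so (c) follows from \eqref{span}.

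\medskip
From now on, $(R,m)$ is admissible with $|R|$ minimal, and $a$ is a most frequent term of $R$. Put $X=\Pi_m(R)$, $x=|X|$ and $r=\rho(x)$. By (a), (b) and $2r\leq x+3$, the sequence $R$ is $r$-wide and $m\in[r+1,|R|-r]$ unless $x=1$ and $m=r=2$. In either case Lemma~\ref{linear}~(i) applies, and we obtain
\begin{equation}\label{range}
r+1\leq x\leq 3r-4.
\end{equation}
In particular $r\geq 3$, $x\geq4$ and $m\geq r+2$.

Call a pair of terms $b\bd c\mid R$ {\sl removable} if $R'=R\bd(b\bd c)^{[-1]}$ satisfies $\w(R')\geq r-1$, that is, if $R'$ is $(r-1)$-wide. By \eqref{frequent}, every pair containing $a$ is removable.

\medskip
\noindent{\bf Step 2.} If a removable pair is deleted, the remaining sequence $R'$ satisfies (c).

Suppose that a proper normal coset $C=zK$ misses at most one term of $R'$. Then $C$ misses $e\in\{2,3\}$ terms of $R$, and $R_C$ is $(r-2)$-wide. Let $u,v$ be two of the missed terms, and put $j=m+2-e$. The set $\Pi_j(R_C\bd u\bd v)$ has at most $x$ elements, and it contains
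$$\Pi_j(R_C),\quad \Pi_{j-1}(R_C)u,\quad \Pi_{j-1}(R_C)v,\quad \Pi_{j-2}(R_C)uv.$$
Since $j-2\geq r-2$ and $|R_C|-j=|R|-m-2\geq r-2$, each of these four sets has at least $r-1$ elements by Lemma~\ref{linear}~(i). After multiplication by $z^{2-j}$ on the left, they lie in the right cosets
$$Kz^2,\quad Kzu,\quad Kzv,\quad Kuv,$$
respectively. If $Ku\neq Kv$, then the first three cosets are distinct. If $Ku=Kv$, then $Kz^2$, $Kzv$ and $Kuv=Kv^2$ are distinct; indeed $v\notin C$, while $v^2\in Kz^2$ would give $v=(v^2)^{(n+1)/2}\in Kz^{n+1}=C$. Thus $x\geq 3(r-1)$, contrary to \eqref{range}.

\medskip
\noindent{\bf Step 3.} We have $aX=Xa$.

Otherwise $|\Pi_{m-1}(R\bd a^{[-1]})|\leq x-1$ by \eqref{delete}. Then $(R\bd a^{[-1]},m-1)$ satisfies (a). It satisfies (b) by \eqref{frequent}, and (c) by Step~2. This contradicts the minimality of $|R|$.

\medskip
\noindent{\bf Step 4.} Let $\delta$ be the largest value of $x-|\Pi_{m-1}(R')|$ over all removable pairs. If $t\in\{1,2\}$ and $\delta\leq t$, then $\min\{x,n-x\}\leq t^2$.

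Define $A$ and $B$ as in Lemma~\ref{invariant}. It is enough to check the two hypotheses of that lemma. If $b\bd c$ is removable, then \eqref{delete} shows that $Xb^{-1}\cap Xc^{-1}$ and $b^{-1}X\cap c^{-1}X$ both have at least $x-t$ elements. Hence
\begin{equation}\label{quotient}
b^{-1}c\in B\quad\text{and}\quad |cb^{-1}X\setminus X|\leq t.
\end{equation}
By Step~3, conjugation by $a$ preserves $X$, and so it preserves $A$ and $B$. Taking $b=a$ in \eqref{quotient} and writing $a^{-1}c=a^{-1}(ca^{-1})a$, we get $a^{-1}c\in A$ for every term $c$ of $R$. Thus the normal coset $a\langle A\rangle$ contains all terms of $R$, and $\langle A\rangle=G$ by (c).

Now suppose that $B=K_1\cup K_2$ for two subgroups of order $3$. Since $a$ has odd order, it normalizes each of them. The normal cosets $aK_1$ and $aK_2$ together contain all terms of $R$, so by (c) each contains at least two terms lying outside the other. Choose terms $b\in aK_1\setminus aK_2$ and $c\in aK_2\setminus aK_1$. Then $b^{-1}c\notin B$, so $b\bd c$ is not removable by \eqref{quotient}. It follows that $\w(R)=r$, and so $a$ occurs $|R|-r\geq r+s-3\geq s$ times in $R$. But then $R_{aK_1}$ is $2$-wide, contrary to Lemma~\ref{linear}~(ii). This proves Step~4.

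\medskip
Since $4\leq x\leq n-3$, Step~4 with $t=1$ gives $\delta\geq 2$. Delete a removable pair attaining $\delta$, and let $R'$ be the remaining sequence. By Lemma~\ref{linear}~(i), $x-\delta=|\Pi_{m-1}(R')|\geq r\geq3$, so $x\geq 5$. If $x\leq n-5$, then Step~4 with $t=2$ gives $\delta\geq 3$. Whether or not $x\leq n-5$, we therefore have $x-\delta\leq n-5$ and
$$\rho(x-\delta)\leq r-1.$$
Hence $(R',m-1)$ satisfies (b). It satisfies (a) because $\delta\geq2$, and (c) by Step~2. This contradicts the minimality of $|R|$. So $S$ does not exist, and $\mathsf E(G)\leq n+s=\lceil 4n/3\rceil+2$. Together with Remark~\ref{small}, this proves the theorem. \qed

\section{Concluding Remarks}

Let $G=\langle g\rangle\times\langle h\rangle$, where $g$ has order $3$ and $h$ has odd order $3k$. The sequence $1^{[|G|-1]}\bd g^{[2]}\bd h^{[3k-1]}$ has length $\frac{4|G|}{3}$, and no $|G|$ of its terms have product $1$. Thus $\mathsf E(G)\geq\frac{4|G|}{3}+1$, and for these groups the first bound in Theorem~\ref{main} exceeds the true value by at most one. The case $k=1$ shows that the bound $\frac{3|G|-3}{2}$ fails for $|G|=9$.

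The proof uses the oddness of $|G|$ only in elementary ways. Nontrivial subgroups, indices and orbits have size at least $3$, and every element is a power of its square. Both facts fail in groups of even order, and the argument does not recover the results of \cite{Q} for those groups.

\end{document}
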